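\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Rm}{R_{\mathfrak m}(\mathcal H)}
\DeclareMathOperator{\mt}{mt}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{flushleft}\Large\bf
Majorization in de~Branges spaces: a dichotomy for the Banach spaces generated by majorants
\end{flushleft}
\begin{center}
Claude\\
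Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
An admissible majorant $\m$ for a de~Branges space $\cH$ generates a Banach space $\Rm\subseteq\cH$. Baranov and Woracek asked, for their standard majorant on the imaginary half-line, whether this space can be separable or reflexive without being closed in $\cH$. We show that this happens for no majorant on any domain: either $\Rm$ is closed, or it contains an isometric copy of $\ell^\infty$. For the standard majorant on the half-line we also determine exactly when $\Rm$ is isomorphic to $\ell^\infty$ and when to $H^\infty$. In all other nonclosed cases it contains complemented copies of both $\ell^2$ and $\ell^\infty$.
\end{abstract}
{\small{\bf AMS Classification Numbers:} 46E15, 46B03, 46B26, 46E22}

\section{Introduction}

Write $F^\#(z):=\overline{F(\bar z)}$, and let $E$ be an entire function with $|E^\#|<|E|$ in the upper half-plane $\bb C^+$. The de~Branges space $\cH=\cH(E)$ consists of the entire functions $F$ with $F/E,F^\#/E\in H^2(\bb C^+)$, and is normed by $\|F\|_{\cH}:=\|F/E\|_{L^2(\bb R)}$, cf.\ \cite{dB}. Given $D\subseteq\bb C^+\cup\bb R$ and $\m:D\to[0,\infty)$, put
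\begin{gather*}
|F|_\m:=\inf\{C\ge0:\ |F|,|F^\#|\le C\m\text{ on }D\},\\
\Rm:=\{F\in\cH:\ |F|_\m<\infty\},\qquad \|F\|_\m:=\max\{\|F\|_{\cH},|F|_\m\}.
\end{gather*}
Baranov and Woracek \cite{BW1} call $\m$ admissible if the closure $\mc R_\m(\cH)$ of $\Rm$ in $\cH$ is again a de~Branges space. In \cite{BW2} they observed that $\Rm$ is a Banach space under $\|.\|_\m$, and studied its geometry for restrictions of
\[
\m_E(z):=\frac{|E(z)|}{|z+i|}.
\]
To state their results, let $\Theta:=E^\#/E$. Up to a unimodular constant, $\Theta$ is $e^{iaz}$ times a Blaschke product, where $a=-\mt\Theta\ge0$. Let $(w_n)$ be its zeros, with multiplicities. For $D=i[1,\infty)$, one has $\Rm=\cH$ if and only if
\begin{equation}\label{closed}
\mt\Theta=0\quad\text{and}\quad\sum_n\Im w_n<\infty,
\end{equation}
cf.\ \cite[Theorem 3.1]{BW2}. On the other hand, $\ell^\infty$ embeds isomorphically if $\Theta$ tends to $0$ along a sequence going to infinity in some half-plane $\Im z\ge\delta>0$, cf.\ \cite[Theorem 3.2]{BW2}. For $D=\bb R$ it embeds whenever $\dim\cH=\infty$, cf.\ \cite[Theorem 3.10]{BW2}. The remaining cases on the half-line were left open in \cite[Remark 3.3]{BW2}, where it is asked whether $\Rm\neq\cH$ can be separable or reflexive. For general majorants it was shown that reflexivity implies separability. The sequel \cite{BW3} concerns division by Blaschke products, and we know of no later work on the question.

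In Section 2 we prove a dichotomy for all admissible majorants on all domains. Either $\Rm$ is closed in $\cH$, or it contains an isometric copy of $\ell^\infty$, cf.\ Theorem \ref{dich}. This answers the question and contains both embedding theorems of \cite{BW2}. The embedding comes from a gliding hump construction, a method going back to \cite{BP}. Related results for spaces defined by $o$- and $O$-conditions are in \cite{BoW,Pe}, and the passage from an almost isometric to an isometric copy follows an idea of Dowling \cite{Do}. In \cite{Pe} the $o$-space is assumed to be suitably dense in the $O$-space. No such assumption is needed here, because the de~Branges axioms make the $o$-space large for every majorant.

In Section 3 we return to $\m_E$ on the half-line and ask which Banach space $\Rm$ is. There are four cases, distinguished by explicit conditions on $\Theta$, cf.\ Theorem \ref{four}. In three of them the space is isomorphic to $\ell^2$, $\ell^\infty$ and $H^\infty$, respectively. In the fourth it contains both $\ell^2$ and $\ell^\infty$ as complemented subspaces; we do not determine its isomorphism type in that case.

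Section 4 supplies the classification of certain weighted spaces of entire functions which this requires, cf.\ Theorem \ref{BP}. The alternative between $\ell^\infty$ and $H^\infty$ parallels Lusky's theorem \cite{Lu} on radial weights, whereas our weights live on a line. One step is modelled on the Bourgain--Pe\l czy\'nski factorization of spaces of polynomials through the disc algebra, cf.\ \cite[III.E]{Wo2}.

As in \cite{BW2}, we assume that $E$ has no real zeros. We write $\cong$ for isomorphism of Banach spaces and $H^\infty:=H^\infty(\bb C^+)$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants, and ``minimal type'' means exponential type zero. For a de~Branges space $\mc L$ we set $\nabla_{\!\mc L}(z):=\sup\{|F(z)|:F\in\mc L,\ \|F\|\le1\}$. Statement numbers in \cite{BW1,BW2} refer to the arXiv versions.

\section{The Banach space $\Rm$}

Throughout this section $\m:D\to[0,\infty)$ is admissible for $\cH$, and $\mc L:=\mc R_\m(\cH)$.

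\begin{theorem}\label{dich}
The following are equivalent:
\begin{enumerate}[$(i)$]
\item $\Rm$ is closed in $\cH$.
\item $\nabla_{\!\mc L}\lesssim\m$ on $D$.
\item $\langle\Rm,\|.\|_\m\rangle$ is isomorphic to a Hilbert space.
\item $\langle\Rm,\|.\|_\m\rangle$ is reflexive.
\item $\langle\Rm,\|.\|_\m\rangle$ is separable.
\item $\langle\Rm,\|.\|_\m\rangle$ has no subspace isometric to $\ell^\infty$.
\end{enumerate}
If they fail, an isometric copy of $\ell^\infty$ is the range of a projection of norm one.
\end{theorem}

Let $\Omega$ be the union of $D$ and its mirror image in $\bb R$, and set $\m(\bar z):=\m(z)$. Then $|F|_\m=\sup_\Omega|F|/\m$, with the convention $0/0=0$. Let $R^0$ be the set of all $F\in\Rm$ with $F(z)/\m(z)\to0$ as $|z|\to\infty$ in $\Omega$. This is a $\|.\|_\m$-closed subspace.

\begin{lemma}\label{little}
\begin{enumerate}[$(i)$]
\item For each $r>0$ there is $C_r$ such that $|F(z)|\le C_r\|F\|_{\cH}\,\m(z)$ for all $F\in\mc L$ and $z\in\Omega$ with $|z|\le r$.
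\item The closure of $R^0$ in $\cH$ has codimension at most one in $\mc L$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Definition 2.1, Theorem 3.1]{BW1}, for each $w\in\bb C$ there is an integer $k\ge0$ such that $\m(z)\gtrsim|z-w|^k$ for $z\in D$ near $w$, and every $F\in\mc L$ vanishes at $w$ to order at least $k$. The unit ball of $\mc L$ is locally uniformly bounded, so the Schwarz lemma gives $|F(z)|\lesssim\|F\|_{\cH}|z-w|^k$ near $w$. Compactness and the symmetry $F\mapsto F^\#$ yield $(i)$.

The elements of $\mc L$ have no common nonreal zero, so we can choose $G\in\Rm$ with $G(i)=1$. The operator
\[
(\rho F)(z):=\frac{F(z)-F(i)G(z)}{z-i}
\]
is bounded on the de~Branges space $\mc L$. If $F\in\Rm$, then $\rho F/\m$ is bounded on bounded parts of $\Omega$ by $(i)$, and is $O(1/|z|)$ at infinity. Hence $\rho\Rm\subseteq R^0$, and the closure of $R^0$ contains $\rho\mc L$.

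If $F$ and $zF$ both belong to $\mc L$, then $F=\rho((z-i)F)$. Thus $\rho\mc L$ contains the domain of multiplication by $z$ in $\mc L$. Write $\mc L=\cH(E_1)$. By \cite[Theorem 29]{dB}, the orthogonal complement of this domain lies in the span of $E_1$ and $E_1^\#$. Since $E_1\notin\mc L$, it is at most one-dimensional.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{dich})]
If $(i)$ holds, then $\Rm=\mc L$ and the two norms are equivalent by the Open Mapping Theorem. This gives $(ii)$--$(v)$. Clearly $(ii)$ implies $(i)$, and each of $(iii)$--$(v)$ implies $(vi)$. Assume now that $(i)$ fails. We construct an isometric embedding of $\ell^\infty$.

\medskip\noindent\textit{Step 1, Functions with small Hilbert norm:}
Suppose that $|F|_\m\lesssim\|F\|_{\cH}$ on $R^0$. Then $R^0$ is complete, and hence closed, in the norm of $\cH$. By Lemma \ref{little} it has codimension at most one in $\mc L$. The intermediate space $\Rm$ is then closed as well, a contradiction. So there are $F\in R^0$ with $|F|_\m=1$ and $\|F\|_{\cH}$ arbitrarily small. By Lemma \ref{little}$(i)$ we can also make $|F|/\m$ arbitrarily small on any given bounded set.

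\medskip\noindent\textit{Step 2, Gliding hump:}
We choose inductively radii $0=r_1<r_2<\dots$ tending to infinity and functions $G_n\in R^0$. Put $u_n:=|G_n|/\m$ on $\Omega$. First take $r_n$ so large that
\[
\sum_{k<n}u_k(z)\le2^{-n-1},\qquad |z|\ge r_n.
\]
Then take $G_n$ such that
\[
\sup_\Omega u_n=1-2^{-n},\qquad\|G_n\|_{\cH}\le2^{-n},\qquad u_n(z)\le2^{-n-1}\ \text{ for }|z|\le r_n.
\]
For $z\in\Omega$ with $r_n\le|z|<r_{n+1}$ we obtain
\begin{equation}\label{hump}
\sum_ku_k(z)\le2^{-n-1}+(1-2^{-n})+\sum_{k>n}2^{-k-1}=1.
\end{equation}

\medskip\noindent\textit{Step 3, The embedding:}
Let $\nu:\bb N\to\bb N$ take every value infinitely often, and set
\[
\Psi c:=\sum_nc_{\nu(n)}G_n,\qquad c\in\ell^\infty.
\]
The series converges absolutely in $\cH$, and \eqref{hump} gives $\|\Psi c\|_\m\le\|c\|_\infty$. Choose $z_n\in\Omega$ with $u_n(z_n)\to1$. Again by \eqref{hump},
\[
|\Psi c|_\m\ge|c_{\nu(n)}|\,u_n(z_n)-\|c\|_\infty\big(1-u_n(z_n)\big).
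\]
Letting $n\to\infty$ with $\nu(n)=j$ gives $|\Psi c|_\m\ge|c_j|$. Thus $\Psi$ is isometric. Extending the coordinate functionals of $\Psi^{-1}$ by the Hahn--Banach Theorem produces a projection of norm one onto its range.
\end{proof}

\begin{corollary}\label{standard}
Let $\cH=\cH(E)$ and $\m:=\m_E|_D$, where $D\subseteq\bb C^+\cup\bb R$ is arbitrary. Then $\Rm=\cH$ if $\nabla_{\!\cH}\lesssim\m_E$ on $D$. Otherwise $\Rm$ contains an isometric copy of $\ell^\infty$. For $D=i[1,\infty)$ the first case occurs exactly when \eqref{closed} holds, and for $D=\bb R$ exactly when $\dim\cH<\infty$.
\end{corollary}
\begin{proof}
The reproducing kernels
\[
K(w,z)=\frac{E(z)E^\#(\bar w)-E(\bar w)E^\#(z)}{2\pi i(\bar w-z)}
\]
belong to $\Rm$. So $\m$ is admissible, $\mc L=\cH$, and Theorem \ref{dich} applies. For the half-line use \cite[Theorem 3.1]{BW2}. On $\bb R$ we have $\pi\nabla_{\!\cH}^2=|E|^2\varphi'$, where
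\begin{equation}\label{phase}
\varphi'(t)=\frac a2+\sum_n\frac{\Im w_n}{|t-w_n|^2}.
\end{equation}
This function is $O((1+t^2)^{-1})$ if and only if $\Theta$ is a finite Blaschke product, since each term of the sum has integral $\pi$.
\end{proof}

If $\cH(E_1)$ is a de~Branges subspace of $\cH$ and $\m=\m_{E_1}|_D$, then $R_\m(\cH(E_1))$ is isometrically contained in $\Rm$. So the corollary also covers the setting of \cite[Theorem 3.10]{BW2}.

The next statement deals with the opposite inequality between the two norms. Its proof adapts that of \cite[Proposition 3.8]{BW2}.

\begin{proposition}\label{hilb}
Assume that no nonzero element of $\cH$ vanishes on $D$, and that the inequality $\|F\|_{\cH}\lesssim|F|_\m$ fails on $\Rm$. Then $\Rm$ has an infinite dimensional complemented subspace which is closed in $\cH$.
\end{proposition}
\begin{proof}
Choose $F_n$ with $\|F_n\|_{\cH}=1$ and $|F_n|_\m\to0$. Then $F_n\to0$ pointwise on $D$, and hence weakly in $\cH$. Passing to a subsequence, we may assume that $\sum_n|F_n|_\m<\infty$ and $\sum_{n\ne k}|(F_n,F_k)|^2<1$. Then $(F_n)$ is a Riesz basis of its closed span $\mc M$ in $\cH$. For $F=\sum c_nF_n\in\mc M$ we have $|F|_\m\le\|c\|_\infty\sum|F_n|_\m\lesssim\|F\|_{\cH}$. So $\mc M\subseteq\Rm$, and the orthogonal projection onto $\mc M$ is $\|.\|_\m$-bounded.
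\end{proof}

\section{Geometry of $\Rm$ on the imaginary half-line}

In this section $\cH=\cH(E)$ is infinite dimensional and $\m:=\m_E|_{i[1,\infty)}$. For real $x\ne0$ define $h(x)\in[0,\infty]$ by
\begin{equation}\label{h}
h(x):=\frac1\pi\int_0^\infty\frac{|x|}{x^2+y^2}\log\frac1{|\Theta(iy)|}\,dy+\sum_n\log^+\Big|\frac{x+w_n}{x-w_n}\Big|,
\end{equation}
and set
\[
J(\Theta):=\int_{|x|\ge1}\frac{e^{2h(x)}}{x^2}\,dx.
\]
A sequence $(w_n)$ is \emph{quasi-lacunary} if $\sup_{r>0}\#\{n:r\le|w_n|\le2r\}<\infty$.

\begin{theorem}\label{four}
Exactly one of the following cases occurs.
\begin{enumerate}[$(i)$]
\item Condition \eqref{closed} holds. Then $\Rm\cong\ell^2$.
\item $J(\Theta)<\infty$ and $(w_n)$ is quasi-lacunary. Then $\Rm\cong\ell^\infty$.
\item $J(\Theta)<\infty$ and $(w_n)$ is not quasi-lacunary. Then $\Rm\cong H^\infty$.
\item $J(\Theta)=\infty$ and \eqref{closed} fails. Then $\Rm\cong\Rm\oplus\ell^2\oplus\ell^\infty$.
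\end{enumerate}
In each case the condition is also necessary for the conclusion.
\end{theorem}

\begin{theorem}\label{compact}
The following are equivalent:
\begin{enumerate}[$(i)$]
\item $J(\Theta)<\infty$.
\item The inclusion of $\Rm$ into $\cH$ is compact.
\item No infinite dimensional subspace of $\Rm$ is closed in $\cH$.
\item $\|F\|_{\cH}\lesssim|F|_\m$ on $\Rm$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $|\Re w_n|\ge1$, then retaining only the $n$-th term of the sum in \eqref{h} gives $J(\Theta)\ge\pi/(2\Im w_n)$. The spaces left open in \cite{BW2} have $\Im w_n\to0$ and $\sum\Im w_n=\infty$, so they all belong to case $(iv)$ of Theorem \ref{four}.
\end{remark}

The proofs rest on a comparison with the following spaces. For $0<x_1<x_2<\dots$ with $\sum1/x_n<\infty$, let
\begin{equation}\label{P}
P(z):=\prod_n\Big(1-\frac{iz}{x_n}\Big).
\end{equation}
Denote by $\mc B(P)$ the space of entire functions $G$ of minimal type with $\|G\|:=\sup_{\bb R}|G/P|<\infty$. The function $P$ is of minimal type, and $|P|\ge1$ on $\bb C^+$. Hence the Phragm\'en--Lindel\"of Principle, applied to $G/P$ and $G^\#/P$, gives
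\begin{equation}\label{PL}
|G(z)|\le\|G\|\cdot\big|P(\Re z+i|\Im z|)\big|,\qquad z\in\bb C.
\end{equation}
In particular, $\mc B(P)$ is a Banach space whose unit ball is compact under locally uniform convergence.

\begin{lemma}\label{factor}
Let $E(z)=\prod_n(1-z/\bar w_n)$ be a nonempty finite or infinite product with $w_n\in\bb C^+$ and $\sum1/|w_n|<\infty$, and assume that $h\not\equiv\infty$. Then there is a product \eqref{P}, with as many factors as $E$, such that for real $t$ and $x\neq0$
\begin{gather}
|P(t)|\le|E(i|t|)|\le\sqrt2\,|P(t)|,\label{cmp1}\\
P(i|x|)\le|E(x)|e^{h(x)}\le\sqrt2\,P(i|x|).\label{cmp2}
\end{gather}
The sequence $(x_n)$ is quasi-lacunary if and only if $(w_n)$ is.
\end{lemma}
\begin{proof}
Poisson's formula for the right half-plane gives
\[
\frac1\pi\int_{\bb R}\frac{|x|}{x^2+t^2}\log|it-\bar w|\,dt=\log\max\{|x-w|,|x+w|\}.
\]
Replacing $it$ by $i|t|$ increases the logarithm by $\log\big|\frac{iy-\bar w}{iy-w}\big|$ at $t=-y<0$, and does not change it for $t>0$. Since $\log|1-i|t|/\bar w_n|\ge0$, we may sum over the zeros and obtain
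\begin{equation}\label{poisson}
\frac1\pi\int_{\bb R}\frac{|x|}{x^2+t^2}\log|E(i|t|)|\,dt=\log|E(x)|+h(x).
\end{equation}
In particular, this integral converges.

Consider the even function of minimal type
\[
T(z):=\tfrac12\big[E(z)E^\#(-z)+E^\#(z)E(-z)\big],\qquad T(0)=1.
\]
On $\bb C^+$ the first summand has larger modulus than the second, so all zeros of $T$ are real. For real $t$ we have $T(t)=|E(t)E(-t)|\cos\int_{-t}^t\varphi'$, with $\varphi'$ from \eqref{phase} and $a=0$. So the zeros are simple, and are the points $\pm x_n$ determined by
\begin{equation}\label{xn}
\int_{-x_n}^{x_n}\varphi'(t)\,dt=\big(n-\tfrac12\big)\pi.
\end{equation}
There are as many $x_n$ as $w_n$. Hadamard's theorem in the variable $z^2$ yields
\[
\prod_n\Big(1+\frac{t^2}{x_n^2}\Big)=T(it)=\tfrac12\big(|E(it)|^2+|E(-it)|^2\big),
\]
and the right side lies between $\frac12|E(i|t|)|^2$ and $|E(i|t|)|^2$. Take logarithms and apply \eqref{poisson}. This shows that $\sum\log(1+1/x_n)<\infty$, and proves \eqref{cmp1} and \eqref{cmp2}.

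By \eqref{xn}, $\#\{n:r\le x_n\le2r\}$ differs by at most one from $\frac1\pi\int_{r\le|t|\le2r}\varphi'$. A zero $w$ contributes $O(\min\{|w|/r,r/|w|\})$ to this integral. It contributes at least an absolute positive constant to the integral over $|w|/2\le|t|\le2|w|$. The last assertion follows.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{compact})]
The implication $(ii)\Rightarrow(iii)$ follows from the Open Mapping Theorem, and $(iii)\Rightarrow(iv)$ from Proposition \ref{hilb}.

\medskip\noindent$(iv)\Rightarrow(i)$:
Suppose first that $a>0$, and let
\[
f_n(z):=\Big(\frac{e^{ia(z-n)/2}-1}{z-n}\Big)^2,\qquad F_n:=Ef_n.
\]
Then $F_n^\#/E=e^{-ia(z-n)}\Theta f_n$, so $F_n\in\cH$ and
\[
|F_n|_\m\le\sup_{y\ge1}\frac{4(1+y)}{n^2+y^2}\le\frac4n.
\]
Since $\|F_n\|_{\cH}$ does not depend on $n$, this contradicts $(iv)$. Thus $a=0$.

Apply Lemma \ref{factor} to $E_N(z):=\prod_{n\le N}(1-z/\bar w_n)$, and denote the associated objects by $\Theta_N,h_N,P_N$. Then $h_N$ increases to $h$. For either choice of sign put
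\[
p(z):=\frac{P_N(\pm iz)-E_N(z)}z,\qquad F:=\frac{pE}{E_N}.
\]
Here $p$ is a polynomial of degree less than $N$, and $F$ is entire. We have $F/E=p/E_N$ and $F^\#/E=(p^\#/E_N)(\Theta/\Theta_N)$, so $F\in\cH$. By \eqref{cmp1}, $|p(it)|\le2|E_N(i|t|)|/|t|$, and hence $|F|_\m\le4$. Therefore $\|p/E_N\|_{L^2}$ is bounded independently of $N$. By \eqref{cmp2},
\[
\Big|\frac{p(x)}{E_N(x)}\Big|\ge\frac{2^{-1/2}e^{h_N(x)}-1}{|x|},\qquad\pm x\ge1.
\]
Monotone convergence gives $J(\Theta)<\infty$.

\medskip\noindent$(i)\Rightarrow(ii)$:
Since $\log(1/|\Theta(iy)|)\ge ay$ and $h\not\equiv\infty$, we have $a=0$. Let $h_w$ be the contribution of one zero $w$ to \eqref{h}. The inequality $\log(A/B)\ge\frac12(1-B^2/A^2)$ gives, for $0<y\le x\le|w|$,
\[
\bigg|\log\Big|\frac{x+w}{x-w}\Big|\bigg|\ge\frac{x|\Re w|}{2|w|^2},\qquad
\log\Big|\frac{iy-\bar w}{iy-w}\Big|\ge\frac{y\Im w}{2|w|^2}.
\]
Hence $h_w(x)+h_w(-x)\gtrsim x/|w|$ for $0<x\le|w|$. As $\int_{|x|\ge1}h(x)x^{-2}dx\le J(\Theta)$, it follows that
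\begin{equation}\label{cartwright}
\sum_n\frac{\log^+|w_n|}{|w_n|}<\infty.
\end{equation}
So $E$ is the product $\prod(1-z/\bar w_n)$ times a zero-free entire function $S$ for which $S^\#/S$ is constant. Division by $S$ preserves both norms, and we may assume $S=1$.

Now $E$ is of minimal type, and $\int\log^+|E(x)|(1+x^2)^{-1}dx<\infty$ by \eqref{cartwright}. We use Kre\u{\i}n's theorem \cite[Chapter 6]{RR}: an entire function is of bounded type in both half-planes if and only if it is of exponential type and has a finite logarithmic integral, and its type is then the larger of the two mean types. It shows that $\cH$ consists of all $F$ of minimal type with $F/E\in L^2(\bb R)$.

Take $P$ from Lemma \ref{factor}, and let $P_1(z):=P(z)/(1-iz/x_1)$. By \eqref{cmp1}, $|P_1(t)|\asymp|E(i|t|)|/(1+|t|)$. Hence $F(z)\mapsto G(z):=F(iz)$ maps $\Rm$ boundedly into $\mc B(P_1)$; for $|t|\le1$ use $|F(it)|\lesssim\|F\|_{\cH}$.

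Conversely, let $G\in\mc B(P_1)$ and $F(z):=G(-iz)$. Then $|F|_\m\lesssim\|G\|$, and \eqref{PL} gives
\begin{equation}\label{dom}
\Big|\frac{F(x)}{E(x)}\Big|\le\|G\|\,\frac{P_1(i|x|)}{|E(x)|},\qquad x\in\bb R.
\end{equation}
The right side is continuous, and is $O(e^{h(x)}/|x|)$ by \eqref{cmp2}. So it belongs to $L^2(\bb R)$, and $F\in\Rm$. We have proved that
\begin{equation}\label{iso}
\Rm\cong\mc B(P_1).
\end{equation}
Finally, a bounded sequence in $\Rm$ has a locally uniformly convergent subsequence. By \eqref{dom} and dominated convergence, this subsequence converges in $\cH$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{four})]
If \eqref{closed} holds, then $\Rm=\cH$. The inclusion is not compact, so $J(\Theta)=\infty$. Hence the four cases are disjoint, and $(i)$ is settled. Cases $(ii)$ and $(iii)$ follow from \eqref{iso}, Lemma \ref{factor}, and Theorem \ref{BP} below.

In case $(iv)$, the space $\Rm$ contains a complemented copy of $\ell^\infty$ by Theorem \ref{dich} and Corollary \ref{standard}. It contains a complemented copy of $\ell^2$ by Theorem \ref{compact} and Proposition \ref{hilb}. Both spaces are isomorphic to their squares, which gives the assertion.

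It remains to see that the conclusions exclude each other. Only the first space is separable. The spaces $\ell^\infty$ and $H^\infty$ are not isomorphic \cite{Pel}. Both have the Dunford--Pettis property (for $H^\infty$ see \cite{Bo}), so neither has a complemented subspace isomorphic to $\ell^2$.
\end{proof}

\begin{example}
Let $E(z)=\prod(1-iz/y_n)$, so that $w_n=iy_n$. Then $h(x)=\sum_n\kappa(\log y_n-\log|x|)$, where $\kappa$ is the convolution of $(2\pi\cosh v)^{-1}$ and $\log\coth(|v|/2)$. This function has bounded variation, decays exponentially, and has integral $\pi^2/4$.

For $y_n=2^n$ the function $h$ is bounded, so $\Rm\cong\ell^\infty$. For $y_n=e^{c\sqrt n}$, comparing the sum with an integral gives
\[
h(x)=\frac{\pi^2}{2c^2}\log|x|+O(1),\qquad|x|\ge1.
\]
Thus $\Rm\cong H^\infty$ if $c>\pi$, while $0<c\le\pi$ leads to case $(iv)$.
\end{example}

\section{The space $\mc B(P)$}

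\begin{theorem}\label{BP}
Let $P$ be an infinite product of the form \eqref{P}. Then $\mc B(P)\cong\ell^\infty$ if $(x_n)$ is quasi-lacunary, and $\mc B(P)\cong H^\infty$ otherwise.
\end{theorem}

We work with the isometric space $Y(P):=\{G/P:G\in\mc B(P)\}\subseteq H^\infty$. Its elements are meromorphic in $\bb C$, with at most simple poles at the points $-ix_n$. By \eqref{PL}, a bounded sequence in $Y(P)$ which converges pointwise on $\bb R$ converges locally uniformly off these points to an element of $Y(P)$. Put
\[
\alpha(r):=\sum_n\frac{2x_nr}{x_n^2+r^2},\qquad r>0.
\]
This function is bounded if and only if $(x_n)$ is quasi-lacunary, and it satisfies
\begin{equation}\label{slow}
\alpha(\lambda r)\ge\min\{\lambda,1/\lambda\}\,\alpha(r).
\end{equation}
Suppose that $|z|=r$ and $|z+ix_n|\ge\delta r$ for all $n$. Then $r+x_n\le(1+2/\delta)|z+ix_n|$, and so
\[
\log\Big|\frac{x_n+iz}{x_n-iz}\Big|\le\frac{2\min\{r,x_n\}}{|z+ix_n|}\le\Big(1+\frac2\delta\Big)\frac{2x_nr}{x_n^2+r^2}.
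\]
Together with \eqref{PL} this gives, for such $z$,
\begin{equation}\label{circ}
|g(z)|\le\|g\|\,e^{(1+2/\delta)\alpha(|z|)},\qquad g\in Y(P).
\end{equation}

Let $s_\mu(z):=\mu/(\mu-iz)$, and write the principal part of $g\in Y(P)$ at $-ix_n$ as $c_ns_{x_n}$. The mean value of $g$ on the circle $|z|=r$ is
\begin{equation}\label{mean}
\sigma_g(r)=g(0)-\sum_{x_n<r}c_n,\qquad r\notin\{x_1,x_2,\dots\}.
\end{equation}
Next, let $\gamma$ be a bounded function which vanishes on $(0,x_1)$ and has a constant value $\gamma_n$ on each interval $(x_n,x_{n+1})$. Put
\[
u_\gamma(z):=\int_0^\infty\gamma(\mu)\,\partial_\mu s_\mu(z)\,d\mu=\sum_n\gamma_n\big(s_{x_{n+1}}(z)-s_{x_n}(z)\big).
\]
On the sector $\Sigma:=\{z:\Im z\ge-|z|/2\}$ we have $|\partial_\mu s_\mu(z)|\le2|z|/(\mu^2+|z|^2)$. Hence
\begin{equation}\label{ug}
u_\gamma\in Y(P),\qquad u_\gamma(0)=0,\qquad\sup_\Sigma|u_\gamma|\le\pi\|\gamma\|_\infty.
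\end{equation}
The principal part of $u_\gamma$ at $-ix_n$ is $(\gamma(x_n-)-\gamma(x_n+))s_{x_n}$.

\begin{flushleft}\textbf{a. Quasi-lacunary zeros.}\end{flushleft}

\begin{proof}[Proof (of Theorem \ref{BP}, first part)]
By quasi-lacunarity there are $\delta>0$ and radii $r_k\in[4^{k-1}x_1,2\cdot4^{k-1}x_1]$, $k\ge0$, with $|r_k-x_n|\ge\delta r_k$ for all $k$ and $n$. The sets $N_k:=\{n:r_k<x_n<r_{k+1}\}$ have uniformly bounded cardinality. For each nonempty $N_k$ let $\lambda_k$ be the smallest of the corresponding $x_n$; empty sets are ignored.

Let $g\in Y(P)$ and $g_k:=\sum_{n\in N_k}c_ns_{x_n}$. For real $t$,
\[
g_k(t)=\frac1{2\pi i}\oint_{\Gamma_k}\frac{g(\zeta)}{t-\zeta}\,d\zeta,
\]
where $\Gamma_k$ is the boundary of $\{r_k<|\zeta|<r_{k+1},\ |\arg\zeta+\frac\pi2|<\frac\pi4\}$. On $\Gamma_k$ we have $|t-\zeta|\gtrsim|t|+r_k$, and $|g|\lesssim\|g\|$ by \eqref{circ}. Hence
\[
|g_k(t)|\lesssim\|g\|\frac{r_k}{r_k+|t|},\qquad|g_k(t)-g_k(0)|\lesssim\|g\|\frac{|t|}{r_k}.
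\]
Let $V_k$ be the span of the functions $s_{x_n}-s_{\lambda_k}$, $n\in N_k$, with the norm
\[
\sup_{t\in\bb R\setminus\{0\}}|v(t)|\max\{|t|/r_k,\,r_k/|t|\}.
\]
The above estimates show that $v_k(g):=g_k-g_k(0)s_{\lambda_k}\in V_k$ has norm $\lesssim\|g\|$, uniformly in $k$.

Conversely, $(v_k)\mapsto\sum_kv_k$ maps the $\ell^\infty$-sum $V$ of the spaces $V_k$ boundedly into $Y(P)$. Comparing principal parts shows that $g\mapsto(v_k(g))$ is a left inverse of this map. Thus $Y(P)\cong V\oplus Z$, where $Z$ consists of those $g\in Y(P)$ whose poles lie among the points $-i\lambda_k$.

For $g\in Z$ the step function $\sigma_g$ jumps only at the points $\lambda_k$, so each of its values is taken at some $r_k$. Therefore $|\sigma_g|\lesssim\|g\|$. With $\gamma:=\sigma_g-g(0)$, the function $g-u_\gamma$ is entire. It is uniformly bounded on the circles $|z|=r_k$, and so $g=g(0)+u_\gamma$. By \eqref{ug}, the map $g\mapsto\sigma_g$ is an isomorphism of $Z$ onto the space of all bounded step functions with jumps only at the $\lambda_k$. Hence $Z\cong\ell^\infty$. Since the dimensions of the $V_k$ are bounded, $V\oplus Z\cong\ell^\infty$.
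\end{proof}

\begin{flushleft}\textbf{b. Zeros which are not quasi-lacunary.}\end{flushleft}

We first fill the long gaps between the zeros.

\begin{lemma}\label{fill}
There is a product $\tilde P$ of the form \eqref{P}, whose zeros include those of $P$, with the following properties. The associated function $\tilde\alpha$ is bounded away from zero on $[1,\infty)$. There is a bounded projection $\Pi$ of $Y(\tilde P)$ onto $Y(P)$ such that $g-\Pi g$ is bounded on $\Sigma$ for every $g\in Y(\tilde P)$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of all $\mu=2^jx_1$, $j\ge1$, with $\alpha(\mu)<\frac14$, and put
\[
\tilde P(z):=P(z)\prod_{\mu\in\Lambda}\Big(1-\frac{iz}\mu\Big).
\]
Then $\tilde\alpha(2^jx_1)\ge\frac14$ for all $j\ge1$, and \eqref{slow} gives the first assertion.

For $\mu\in\Lambda$ the interval $[\mu/4,4\mu]$ contains no $x_n$, since such a point would contribute at least $\frac8{17}$ to $\alpha(\mu)$. Moreover, $\tilde\alpha-\alpha$ is bounded. So \eqref{circ} gives $|g|\lesssim\|g\|$ on the circles $|z|=2^{\pm1/2}\mu$, uniformly in $\mu\in\Lambda$ and $g\in Y(\tilde P)$.

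Let $b_\mu s_\mu$ be the principal part of $g$ at $-i\mu$. Define $\gamma:=0$ on $(0,x_1)$, and
\[
\gamma(r):=\sum_{\mu\in\Lambda,\ r<\mu<x_{n+1}}b_\mu,\qquad x_n<r<x_{n+1}.
\]
By \eqref{mean}, each nonempty sum of this kind is the difference of the mean values of $g$ on two of the above circles. Hence $\|\gamma\|_\infty\lesssim\|g\|$.

Form $u_\gamma\in Y(\tilde P)$ and set $\Pi g:=g-u_\gamma$. This function has no poles at the points $-i\mu$, $\mu\in\Lambda$. So $P\,\Pi g$ is entire. Being a quotient of entire functions of minimal type, it is of minimal type. Thus $\Pi g\in Y(P)$. For $g\in Y(P)$ we have $\gamma=0$, and the remaining assertions follow from \eqref{ug}.
\end{proof}

The next lemma uses an operator analogous to the Fej\'er means. For $g=G/P\in Y(P)$ write $g^*:=G^\#/P$. This is a conjugate-linear isometry of $Y(P)$.

\begin{lemma}\label{fejer}
Assume that $\alpha$ is bounded away from zero on $[1,\infty)$. Then there is a bounded operator $A:H^\infty\to Y(P)$ with the following properties.
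\begin{enumerate}[$(i)$]
\item $g=Ag+(Ag^*)^*$ for all $g\in Y(P)$.
\item Let $g\in H^\infty$. Then $(Ag-g)(x+iy)\to0$ whenever $x\to+\infty$, $0<y\le x$, and $\alpha(x)y/x\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E_0(z):=(z+i)P(z)$ and $\theta:=E_0^\#/E_0$. On $\bb R$ we have $\theta=e^{i\phi}$ with
\[
\phi'(t)=\frac2{1+t^2}+\sum_n\frac{2x_n}{x_n^2+t^2}.
\]
Thus $|t|\phi'(t)\ge\alpha(|t|)$ and
\begin{equation}\label{reg}
\phi'(t)\gtrsim\frac1{1+|t|},\qquad|\phi''(t)|\lesssim\frac{\phi'(t)}{1+|t|}.
\end{equation}
In particular, $\phi'(t)\asymp\phi'(x)$ for $|t-x|\le\frac12(1+|x|)$. For $g\in H^\infty$ put $f(z):=g(z)/(z+i)$ and define
\[
q(z,t):=\frac{\theta(z)/\theta(t)-1}{i\phi'(t)(z-t)},\qquad
(Ag)(z):=\frac{z+i}{2\pi i}\int_{\bb R}f(t)\,\frac{1-q(z,t)}{t-z}\,dt.
\]

\medskip\noindent\textit{Step 1, Growth:}
Since $q(t,t)=1$, the function $L_t(z):=E_0(z)(1-q(z,t))/(t-z)$ is entire. Let $M(r)$ be the maximum of $|E_0|$ on $|z|=r$. For $|z-t|\ge1$ we have $1+|t|\le2(1+|z|)|z-t|$, and \eqref{reg} gives
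\[
|L_t(z)|\lesssim\frac{(1+|z|)^2M(|z|+2)}{1+|t|}.
\]
For $|z-t|<1$ the same bound follows from the Maximum Principle. Hence $P\cdot Ag$ is entire and of minimal type.

\medskip\noindent\textit{Step 2, An integral estimate:}
For $x\in\bb R$ and $y>0$ let
\[
I(x,y):=|x+i|\int_{\bb R}\frac{dt}{|t+i|\,\phi'(t)\,\big((t-x)^2+y^2\big)}.
\]
The part $|t-x|\le\frac12(1+|x|)$ contributes $O\big(1/(y\phi'(x))\big)$. The remaining part contributes $O(1)$ by \eqref{reg}.

In the situation of $(ii)$ both parts tend to zero. For the first one this is clear. In the second substitute $t=x\tau$. The integrand is then dominated by a constant times $(\tau-1)^{-2}$ on $|\tau-1|>\frac12$. It tends to zero for each $\tau\ne0$, because $\alpha(x|\tau|)\to\infty$ by \eqref{slow}.

For $z=x+iy\in\bb C^+$ we have $|q(z,t)|\le2/(\phi'(t)|z-t|)$. So Cauchy's formula for $f\in H^2$ gives $|Ag(z)-g(z)|\lesssim\|g\|_\infty I(x,y)$ when $y\le x$. This proves $(ii)$.

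\medskip\noindent\textit{Step 3, Boundedness:}
Let $\|g\|_\infty\le1$ and $x\in\bb R$. Put
\[
\rho:=\min\big\{1/\phi'(x),\tfrac12(1+|x|)\big\},
\]
so that $\rho\asymp1/\phi'(x)$. From \eqref{reg} and
\[
q(x,t)=\frac1{x-t}\int_t^x\frac{\phi'(s)}{\phi'(t)}\,e^{i(\phi(s)-\phi(t))}\,ds
\]
we get $|1-q(x,t)|\lesssim|t-x|/\rho$ for $|t-x|\le\rho$. So this interval contributes $O(1)$ to $Ag(x)$.

On $|t-x|>\rho$ we treat the terms $1$ and $q$ separately. The term $q$ contributes $O(I(x,\rho))=O(1)$. By Cauchy's theorem, $\int_{|t-x|>\rho}f(t)(t-x)^{-1}dt$ equals, up to sign, the corresponding integral over the upper semicircle $|t-x|=\rho$. There $|f|\lesssim1/|x+i|$, so this term also contributes $O(1)$. Together with Step 1, this shows that $A:H^\infty\to Y(P)$ is bounded.

\medskip\noindent\textit{Step 4, Proof of $(i)$:}
Let $g\in Y(P)$. For real $x$ and $t$ we have
\[
\frac{g^*(x)}{x+i}=\theta(x)\overline{f(x)},\qquad\theta(x)\overline{q(x,t)}=\theta(t)q(x,t).
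\]
Therefore
\[
\frac{(Ag^*)^*(x)}{x+i}=\frac1{2\pi i}\int_{\bb R}f(t)\,\frac{q(x,t)-\theta(x)/\theta(t)}{t-x}\,dt.
\]
Adding $Ag(x)/(x+i)$ gives
\[
\frac1{2\pi i}\int_{\bb R}f(t)\,\frac{1-\theta(x)/\theta(t)}{t-x}\,dt.
\]
This equals $f(x)$ by the reproducing formula for $E_0f\in\cH(E_0)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{BP}, second part)]
Take $\tilde P$ and $\Pi$ from Lemma \ref{fill}, and let $A:H^\infty\to Y(\tilde P)$ be given by Lemma \ref{fejer}.

\medskip\noindent\textit{Step 1, $Y(P)$ is isomorphic to a complemented subspace of $H^\infty$:}
Let $j$ be the conjugate-linear involution $(jv)(z):=\overline{v(-\bar z)}$ of $H^\infty$. The maps
\[
g\mapsto(g,jg^*),\qquad(v_1,v_2)\mapsto Av_1+(Ajv_2)^*
\]
are linear and bounded, and their composition is the identity of $Y(\tilde P)$. So $Y(\tilde P)$, and with it $Y(P)$, is isomorphic to a complemented subspace of $H^\infty\oplus H^\infty$. By Wojtaszczyk's theorem \cite{Wo1}, $H^\infty$ is isomorphic to the $\ell^\infty$-sum of countably many copies of itself. In particular, $H^\infty\oplus H^\infty\cong H^\infty$.

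\medskip\noindent\textit{Step 2, $H^\infty$ is isomorphic to a complemented subspace of $Y(P)$:}
Since $\tilde\alpha\ge\alpha$ is unbounded, there are $t_k>0$ with $t_{k+1}\ge4t_k$ and $\tilde\alpha(t_k)\ge8^k$. Put
\[
d_k:=4^{-k}t_k,\qquad\beta_k(z):=\frac{i2^{-k}t_k}{z-t_k+i2^{-k}t_k}.
\]
The discs $\Delta_k:=\{|z-t_k|<t_k/2\}$ are disjoint and lie in $\Sigma$. We have $|\beta_k|\le1$ on $\bb C^+$, and $|\beta_k|\le2^{1-k}$ on $\bb C^+\setminus\Delta_k$. Hence
\[
(Uv)(z):=\sum_k\beta_k(z)\,v\Big(\frac{z-t_k}{d_k}\Big)
\]
defines a bounded operator on $H^\infty$.

Fix $w\in\bb C^+$ and let $z_k:=t_k+d_kw$. Then $\beta_k(z_k)\to1$, and $\sum_{l\ne k}|\beta_l(z_k)|\to0$ by dominated convergence. So $(Uv)(z_k)\to v(w)$. By \eqref{slow}, Lemma \ref{fejer}$(ii)$ applies to the points $z_k$, and therefore also $(AUv)(z_k)\to v(w)$.

Let $H^\infty_0:=\{v\in H^\infty:v(i)=0\}$, which is isomorphic to $H^\infty$. Fix a free ultrafilter $\mc U$ on $\bb N$, and set
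\[
(Wg)(w):=\lim_{\mc U}\big[g(t_k+d_kw)-g(t_k+id_k)\big].
\]
By Montel's theorem $W$ maps $H^\infty$ boundedly into $H_0^\infty$. We have just seen that $WAUv=v$ for $v\in H_0^\infty$.

If $u$ is analytic and bounded on $\Sigma$, then $Wu=0$ by Cauchy's estimate in $\Delta_k$, since $d_k/t_k\to0$. Thus $W\Pi=W$ on $Y(\tilde P)$. Consequently $\Pi AU:H_0^\infty\to Y(P)$ has the bounded left inverse $W$.

\medskip\noindent\textit{Step 3, Pe\l czy\'nski's decomposition:}
Write $Y:=Y(P)$. Step 2 and $H^\infty\oplus H^\infty\cong H^\infty$ give $Y\cong Y\oplus H^\infty$. By Step 1 we have $H^\infty\cong Y\oplus X$ for some Banach space $X$. Hence
\[
H^\infty\cong\ell^\infty(Y)\oplus\ell^\infty(X)\cong Y\oplus\ell^\infty(Y)\oplus\ell^\infty(X)\cong Y\oplus H^\infty\cong Y.\qedhere
\]
\end{proof}

\end{document}
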